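\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\pp{\partial}
\def\CC{\mathcal{C}}
\def\lx{\lessapprox}
\def\ee{\varepsilon}
\def\av#1{\langle #1\rangle}
\def\dv{\operatorname{div}}

\begin{document}

\title[One component criterion]
{One component regularity criterion at the Prodi--Serrin scaling for the three dimensional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the three--dimensional Navier--Stokes equations in the whole space. We show that a strong solution cannot blow up as long as one component of the velocity belongs to $L^r_xL^q_t$, where $2/q+3/r=1$, $3\le r<r_0$, and $r_0>3$ is an absolute constant. This condition is scaling invariant and involves no derivative and no smallness. At the endpoint it reads $\sup_t|u_3|\in L^3(\R^3)$.
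\end{abstract}

\maketitle

\section{Introduction} \label{S-1}

A large part of the regularity theory of the $3D$ Navier--Stokes equations consists of conditions under which a strong solution can be continued. The classical one, due to Prodi \cite{PR}, Serrin \cite{SE} and Ladyzhenskaya, is
\begin{equation}
u\in L^q(0,T;L^r(\R^3)),\qquad \frac2q+\frac3r=1,\qquad r>3. \label{SP}
\end{equation}
The endpoint $r=3$ was settled in \cite{ESS}. Since flows with one vanishing velocity component are regular, it has long been asked whether a Lebesgue condition with these exponents on a single component is enough (see the discussions in \cite{KN} and \cite{WWZ}).

The first results of this kind (\cite{NP}, \cite{KZ}, \cite{CT08}, \cite{ZP}) require exponents far from those in (\ref{SP}). Chae and Wolf \cite{CW} reached the whole subcritical range $2/q+3/r<1$. Wang, Wu and Zhang \cite{WWZ} reached the critical line, at the price of a Lorentz space in time:
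\begin{equation}
u_3\in L^{q,1}(0,T;L^r(\R^3)),\qquad \frac2q+\frac3r=1,\qquad 3<r<\infty. \label{WWZ}
\end{equation}
Other scaling invariant criteria involve derivatives or Besov norms. For example, $u_3\in L^q(0,T;\dot H^{1/2+2/q})$ is sufficient for $2\le q<\infty$ (\cite{CZ}, \cite{CZZ}, \cite{HLLZ}). We refer to \cite{GXZ} for recent Besov refinements, and to \cite{CCZ} for the critical criterion on $\pp_3u$. Less is known at the endpoint $q=\infty$. The results there assume a critical bound on the other components \cite{WZ}, a logarithmic decay \cite{CGZ}, or a smallness that depends on the solution (\cite{KRZ}, \cite{KN}).

\vskip0.1in

We write $x=(y,z)\in\R^2\times\R$ and $u=(v,w)$, where $v$ is the horizontal and $w=u_3$ the vertical velocity. With unit viscosity, the equations are
\begin{eqnarray}
&& \pp_tv-\Delta v+(u\cdot\nabla)v+\nabla_yp=0, \label{EQ-1}\\
&& \pp_tw-\Delta w+u\cdot\nabla w+p_z=0, \label{EQ-2}\\
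&& \nabla_y\cdot v+w_z=0,\qquad u(\cdot,0)=u_0. \label{EQ-3}
\end{eqnarray}
The pressure is given by the Riesz transforms, $p=\sum R_iR_j(u_iu_j)$. Let $V$ be the space of divergence free fields in $H^1(\R^3)$. A solution is called strong on $[0,T]$ if it belongs to $C([0,T];V)\cap L^2(0,T;H^2)$. For $u_0\in V$ there is a unique maximal strong solution. It is smooth with values in every $H^m$ for $t>0$, it can be continued as long as $\|\nabla u\|_2$ stays bounded, and every Leray--Hopf solution with the same data coincides with it (see, e.g., \cite{CF}).

Here we show that the solution stays strong on $[0,T]$ provided
\begin{equation}
\int_{\R}\|w(\cdot,z,\cdot)\|^r_{L^q(0,T;L^r(\R^2))}\,dz<\infty,\qquad \frac2q+\frac3r=1,\qquad 3\le r<r_0, \label{CON}
\end{equation}
where $r_0>3$ is an absolute constant. By Minkowski's inequality, (\ref{CON}) holds if $w\in L^r(\R^3;L^q(0,T))$. In particular, it is enough that
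\[
\sup_{0<t<T}|w(\cdot,t)|\in L^3(\R^3).
\]
The integral in (\ref{CON}) is invariant under $u\mapsto\lambda u(\lambda x,\lambda^2t)$. To our knowledge this is the first criterion on one component in a Lebesgue space with the exact Prodi--Serrin exponents, and the first at $r=3$ that needs neither smallness nor a hypothesis on $v$. It is not comparable with (\ref{WWZ}). For instance, it allows $|w|\le a(t)W(x)$ for arbitrary $a\in L^q$ and $W\in L^r$.

Let us stress what is not proved. In (\ref{CON}) the time norm is taken before the integration in $z$, so (\ref{CON}) is stronger than $w\in L^q(0,T;L^r(\R^3))$. The problem with that order of integration remains open; see Remark \ref{R-1}. Also, we do not compute $r_0$.

As in \cite{CW} and \cite{WWZ}, we test the energy equation with the heat kernel in $z$. This produces one error at each dyadic scale. Condition (\ref{CON}) makes the $r$-th powers of these errors summable, but not the errors themselves. We overcome this by showing that a large energy must be spread out horizontally. For this purpose we compare a given layer with a distant layer in which $w$ is very small and the flow is regular. The comparison rests on controlling the vertical oscillation of the pressure through $p_z$, as in \cite{CT07}, and on a convex test function, in the spirit of \cite{SS}. We convolve this test function with the energy density, an idea borrowed from the interaction Morawetz inequality \cite{CKSTT}. The estimates in the distant layer are a localized version of those in \cite{KZ} and \cite{ZP}.

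Section \ref{S-2} contains the notation, some inequalities, and a local energy estimate. The main theorem is stated and proved in section \ref{S-3}.

\section{Functional Setting and Preliminary Estimates} \label{S-2}

Throughout, $3\le r\le7/2$ and $2/q+3/r=1$, so that $q\geq r$. The constants $C$ and $c$ do not depend on $r$ or on the solution. We denote by $\|\cdot\|_{a,d}$ the norm in $L^a_tL^d_x$, by $D_\rho\subset\R^2$ the disc of radius $\rho$ about the origin, and we set
\[
\CC(x_0;R,h)=\{|y-y_0|<R,\ |z-z_0|<h\},\qquad F=|u|^2+|p|.
\]
For a strong solution on $[0,T)$ that satisfies (\ref{CON}), let
\[
G(z)=\|w(\cdot,z,\cdot)\|^r_{L^q(0,T;L^r(\R^2))},\qquad
\delta(h)=\sup_{z_0}\Big(\int_{|z-z_0|<h}G\,dz\Big)^{1/r}.
\]
Then $\delta(h)\to0$ as $h\to0$. By Minkowski's inequality, $\|w\|_{q,r}^r\le\int_ZG$ on every slab $\R^2\times Z$.

Set $\|g\|_*=\|g\|_{2r/3,\,2r/(r-2)}$. The anisotropic Sobolev inequality $\|g\|_6\le C\|\nabla_yg\|_2^{2/3}\|g_z\|_2^{1/3}$ and H\"older's inequality give
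\begin{gather}
\|g\|_*\le C\|g\|_{\infty,2}^{1-3/r}\|\nabla_yg\|_{2,2}^{2/r}\|g_z\|_{2,2}^{1/r}, \label{SI}\\
\|g_1g_2\|_{2,2}\le\|g_1\|_{q,r}\|g_2\|_*,\qquad \|g_1g_2\|_{q',r'}\le\|g_1\|_{2,2}\|g_2\|_*. \label{HO}
\end{gather}
We also need
\begin{equation}
\|g\|_4^4\le C\,m(g)\,\|\nabla g\|_2^2,\qquad m(g)=\sup_{x,\rho}\frac1\rho\int_{B_\rho(x)}|g|^2. \label{MO}
\end{equation}
This follows, as in \cite{HE}, by optimizing in $\rho$ the bound $|g|\le C\rho\,\mathcal M|\nabla g|+C\rho^{-1}m(g)^{1/2}$, where $\mathcal M$ is the maximal operator.

Next we eliminate the pressure. Apply $\Delta_y$ to (\ref{EQ-2}), apply $\pp_z\nabla_y\cdot$ to (\ref{EQ-1}), and subtract. For every test function $\psi(x,t)$ we obtain
\begin{equation}
\iint\nabla_y^2\psi_z:v\otimes v=\iint w\,\big[(\pp_t+\Delta)\Delta\psi+u\cdot\nabla\Delta_y\psi-v\cdot\nabla_y\psi_{zz}\big]. \label{PF}
\end{equation}

Fix a smooth, radial, nonincreasing function $\chi$ on $\R^2$, equal to $1$ on $D_1$ and to $0$ outside $D_2$. Let $\chi_R=\chi(\cdot/R)$ and $\chi_\infty=1$. With $\Gamma_h(z)=(4\pi h^2)^{-1/2}e^{-z^2/4h^2}$, define the scaling invariant energy
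\[
e(x_0,t;R,h)=\int\Gamma_h(z-z_0)\,\chi_R(y-y_0)\,|u(x,t)|^2\,dx .
\]
If $h(t)^2+t$ is constant, then $e(t)=e(x_0,t;R,h(t))$ satisfies
\begin{equation}
e'+2\int\Gamma\chi_R|\nabla u|^2=\int\Gamma|u|^2\Delta_y\chi_R+\int(|u|^2+2p)\big(\Gamma\,v\cdot\nabla_y\chi_R+\Gamma_z\chi_Rw\big). \label{ENG}
\end{equation}
Given $T_1<T$, let $A(R,h)$ be the supremum of $e(x_0,t;R,h)$ over $x_0\in\R^3$ and $0\le t\le T_1$. It is nondecreasing in $R$. It is nonincreasing in $h$ by the semigroup property, and $A(R,h)\le2A(R,2h)$.

\begin{lemma} \label{L-1}
Let $M\ge1$, $M^{1/2}h\le R\le\infty$ and $\delta(h)\le1$. Suppose that $A(R,h)\le M$, and that $A(\rho,\rho)\le M$ for $R\le\rho<\infty$. Then
\[
\int_I\int_{\CC(x_0;R,h)}|\nabla u|^2\le CMh
\]
for every $x_0$ and every interval $I\subset(0,T_1]$ with $|I|\le3h^2$. Moreover, for $3h^2<t\le T_1$,
\[
e(x_0,t;R,h)\le e(x_0,t-3h^2;R,2h)+C\big(\delta(h)+M^{1/2}h/R\big)M .
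\]
\end{lemma}

\begin{proof}
By scaling, take $h=1$. Let $X=M+\sup_{x_0}\int_I\int_{\CC(x_0;R,1)}|\nabla u|^2$, which is finite. Write $p=p_1+p_2$, where $p_1$ is generated by the restriction of $u\otimes u$ to $\CC(x_0;4R,4)$. We estimate $p_2$ on $\CC(x_0;2R,2)$.

The region $|y-y_0|>4R$ contributes at most $CM/R^2$ pointwise. The rest is a union of slabs of unit thickness, each with energy at most $CM$. For $7/5\le d\le2$ the $L^d_y$ norm of $|x|^{-3}$ is $C|z|^{-3+2/d}$, which is summable over these slabs. Hence $\|p_2\|_{\infty,d}\le CM$.

For $p_1$ we use the Calder\'on--Zygmund inequality. By (\ref{SI}), (\ref{HO}) and $\|u\|_3^2\le C\|u\|_2\|u\|_{H^1}$, we get on $\CC(x_0;2R,2)\times I$
\[
\iint|w|F\le C\delta(1)M^{1/2}X^{1/2},\qquad \iint|u|F\le CM^{3/4}X^{3/4}.
\]
The local energy equality, with a cutoff independent of time, now gives
\[
X\le CM+CM^{1/2}X^{1/2}+CR^{-1}M^{3/4}X^{3/4}.
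\]
Since $R\ge M^{1/2}$, we conclude that $X\le CM$. The second claim follows by inserting these bounds in (\ref{ENG}) and summing over the unit slabs against the Gaussian.
\end{proof}

\section{Continuation of the Strong Solution} \label{S-3}

\begin{theorem} \label{T-MAIN}
There is $r_0>3$ with the following property. Let $u_0\in V$, and let $u$ be a Leray--Hopf solution of {\em(\ref{EQ-1})--(\ref{EQ-3})} that satisfies {\em(\ref{CON})} for some finite $T>0$. Then $u$ is a strong solution on $[0,T]$, and it is the only Leray--Hopf solution there with data $u_0$.
\end{theorem}

The proof occupies the rest of this section. Suppose that no such $r_0$ exists. Then for every $n\ge2$ there are $r\in[3,3+1/n]$ and a strong solution which blows up at a finite time $T$ and has $G\in L^1(\R)$. We first rescale each of these solutions about a suitable point.

\subsection{Choice of the scale}

Fix $n$. Choose $h_*\le1$ with $3h_*^2\le T/2$ and $\delta(h_*)\le1$. Since $H^1\subset L^\infty_zL^2_y$ and the total energy is bounded, there is $C_0\ge1+\pi\int G$ such that $e\le C_0$ whenever $t\le T/2$ or $h\ge h_*$.

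Lemma \ref{L-1} gives the following step. Let $M\ge C_0$ and $R\ge(2M)^{1/2}h$. If $A(R,2h)\le M$, and $A(\rho,\rho)\le M$ for $R\le\rho<\infty$, then
\begin{equation}
A(R,h)\le\min\big\{2,\ 1+C\delta(h)+CM^{1/2}h/R\big\}\,M. \label{STEP}
\end{equation}
Iterating with $R=\infty$, we find for every $\beta>0$ a constant $C_\beta$, depending on the solution but not on $T_1$, such that
\begin{equation}
A(\infty,h)\le C_\beta h^{-\beta},\qquad h\le1. \label{SUB}
\end{equation}

Let $\Xi(s)=\pi/2+\arctan(\log s)$. For $\lambda\ge C_0+2$ define
\begin{gather*}
b(z_0,h)=1+\int G(z)\,\Xi\Big(\frac{|z-z_0|}h\Big)dz\in[1,C_0],\\
\Psi_\lambda(T_1)=\sup_{x_0,\ h>0,\ t\le T_1}\big[e(x_0,t;\lambda h,h)-\lambda b(z_0,h)\big].
\end{gather*}
The function $\Psi_\lambda$ is negative at $T/2$. It is continuous on $[T/2,T)$, because $u$ and $\pp_tu$ are locally bounded in time with values in $L^\infty_zL^2_y$.

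Suppose $\Psi_\lambda(T_1)\le0$. Then $A(R,h)\le C_0\lambda$ for $h\ge R/\lambda$. Apply (\ref{STEP}) at the scales $h=2^{-j}R/\lambda$. At the $j$-th step $M\le2^jC_0\lambda$, so $M^{1/2}h/R\le2^{-j/2}$, which is summable. Therefore
\begin{equation}
A(\rho,\rho)\le C_0\lambda\quad(\rho>0),\qquad A(R,h)\le CC_0\lambda\,(R/h)^{C\delta(R)}\quad(h\le R). \label{GROW}
\end{equation}

We now choose a large number $E$, a scale $h_0\le E^{-2n}$, and a point $(x_0,t_0)$ with $t_0>T/2$. There are two cases.

\vskip0.05in
\noindent{\it Case I: for every $\lambda\geq C_0+2$, $\Psi_\lambda$ vanishes at some $T_1<T$.} Take $\lambda=E$, and choose $x_0$, $h_0$ and $t_0\le T_1$ with
\[
e(x_0,t_0;Eh_0,h_0)\ge E\,b(z_0,h_0)-1.
\]
Then $t_0>T/2$, and (\ref{SUB}) gives $h_0\le E^{-2n}$ if $E$ is large.

\vskip0.05in
\noindent{\it Case II: for some $\lambda$, $\Psi_\lambda<0$ on $[T/2,T)$.} Take $E\ge\lambda$, and $h_0\le E^{-2n}$ with $\delta(16h_0)^r\le E^{-3/10}$. There are $x_0$ and $t_0=T_1>T/2$ with
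\begin{equation}
h_0\int_{B_{h_0}(x_0)}|\nabla u(x,t_0)|^2dx\ge E^3. \label{II}
\end{equation}
Indeed, otherwise $u$ would be bounded in $L^6$ on all balls of radius $h_0$, uniformly for $T/2<t<T$. Summing over such balls gives $\int|u|^2|\nabla u|^2\le C'\|\nabla u\|_2\|\nabla u\|_{H^1}$, with $C'$ independent of $t$. The $H^1$ energy estimate would then exclude blow-up.

\vskip0.05in
In both cases we take $E\ge n$ so large that $\log E\ge C_0$, $E^{-n}\le T/2$ and $\delta(E^{-n})\le1/n$. We rescale and translate so that $h_0=1$, $x_0=0$ and $t_0=-1$. We call these the \emph{reference variables}. In them the solution is smooth for $-E^n\le t\le-1$, and by (\ref{GROW})
\begin{equation}
\begin{gathered}
A(\rho,\rho)\le E\log E\quad(\rho>0),\qquad \int G\le\log E,\qquad\delta(E^n)\le1/n,\\
A(R,h)\le CE\log E\,(R/h)^{C/n}\quad(h\le R\le E^n).
\end{gathered} \label{HYP}
\end{equation}

Now let $n\to\infty$ along a subsequence on which the same case occurs. We write $X\lx Y$ if, for every $\beta>0$, one has $X\le E^\beta Y$ for all large $n$. For fixed $k$ we have $E^{k(r-3)}\lx1$ and $E^{k/q}\lx1$. Hence, on sets of measure at most $E^k$,
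\[
\|g\|_{r'}\lx\|g\|_{3/2},\qquad \|g\|_{2r/(r-2)}\lx\|g\|_6 .
\]

A \emph{box of order $k$} is a set $Q=\CC(x_1;R,h)\times(t_1-h^2,t_1]$ such that, in the reference variables,
\[
E\le R/h\le E^k,\qquad E^{-k}\le h\le E^k,\qquad|x_1|\le E^k,\qquad-E^k\le t_1\le-1.
\]
An estimate is said to hold \emph{on all boxes} if, for each fixed $k$, it holds uniformly on the boxes of order $k$. Such estimates are always written after rescaling to $h=1$ and $(x_1,t_1)=(0,0)$, so that $Q=\CC\times I$ with $I=(-1,0]$. Spatial translates and dilates of a box by fixed powers of $E$ are again boxes, of a larger order. We use this without further comment.

\subsection{Energy and pressure estimates}

For $\rho>0$, let $\av{g}_\rho(x)$ be the average of $g$ over $\CC(x;\rho,\min\{\rho,1\})$.

\begin{lemma} \label{L-2}
On all boxes,
\begin{equation}
\|u\|^2_{\infty,2}+\|\nabla u\|_{2,2}^2+\|F\|_{1,1}+\|F\|_{2,2}\lx E. \label{BAS}
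\end{equation}
This remains true without the restrictions $h\ge E^{-k}$ and $|x_1|\le E^k$. Moreover, for $1\le\rho\le E$,
\begin{equation}
\begin{gathered}
\|\av{F}_\rho\|_{L^2(Q)}\lx1+\sup_{Q'}\|\av{|u|^2}_\rho\|_{L^2(Q')},\\
\|F\|_{L^{3/2}(Q)}\lx1+\sup_{Q'}\|u\|^2_{L^3(Q')},
\end{gathered}\label{TR}
\end{equation}
where $Q'$ runs over the translates of $Q$ by at most a fixed power of $E$.
\end{lemma}

\begin{proof}
The first two terms in (\ref{BAS}) are bounded by (\ref{HYP}) and Lemma \ref{L-1}. Applying (\ref{MO}) to a cutoff of $u$ gives $\|u\|_{4,4}^2\lx E$.

Let $m=k+5$. Split the singular integral for $p$ at $|x|=E^{-m}$ and at $|x|=E^m$. This gives
\[
F\le C|u|^2+C\Lambda*|u|^2+\tilde p,\qquad\Lambda=|x|^{-3}1_{\{E^{-m}\le|x|\le E^m\}},\qquad\|\Lambda\|_1\lx1,
\]
where $\tilde p$ is the sum of the absolute values of the inner and outer parts. By (\ref{HYP}), the outer part is $\lx E^{1-2m}$ pointwise. The inner part is $\lx E$ in $L^2_{t,x}$ by the Calder\'on--Zygmund inequality. Since its kernel has mean zero on spheres, its $L^2_tL^1_x$ norm is at most $CE^{-m}\|\nabla(u\otimes u)\|_{2,1}\lx E^{1-m}$.

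Thus $\|\tilde p\|_{2,2}\lx E$ and $\|\tilde p\|_{2,1}\lx E^{-3}$. By interpolation, $\|\tilde p\|_{3/2,3/2}\lx1$. The remaining claims follow from Minkowski's inequality.
\end{proof}

\subsection{$H^1$ estimates where $w$ is small}

For a box $Q$, let $\theta Q$ be its parabolic dilate about $(x_1,t_1)$.

\begin{lemma} \label{L-3}
Let $Q$ be a box with $R\ge E^{10}$ and $\int_{-1}^1G\,dz\le E^{-3/10}$. Then, on $\frac1{16}Q$,
\[
\|\nabla u\|^2_{\infty,2}\le CE^2,\qquad\|u\|_{\infty,4}^4\lx E^2.
\]
\end{lemma}

\begin{proof}
Consider sets $Q'=\CC'\times I'\subset Q$ of the same shape as $Q$ and of any scale $h'\le1$. Put $\mathcal N(Q')=h'\sup_{I'}\int_{\CC'}|\nabla u|^2$. We claim that for large $n$, if $\mathcal N(Q')\le E^3$, then $\mathcal N(\frac12Q')\le E^2$ and the rescaled $L^4$ bound holds on $\frac12Q'$.

The lemma follows from the claim. Suppose $\mathcal N(Q')>E^2$ and $2Q'\subset Q$. Then $\mathcal N(2Q')>E^3$. Cover $2Q'$ by a bounded number of sets of scale $h'/2$ with vertices in its closure. One of them has $\mathcal N\ge cE^3>E^2$. If $\mathcal N(\frac18Q)>E^2$, we can repeat this indefinitely. The doubled sets stay inside $Q$, because the scales decrease geometrically. This is absurd, since $\nabla u\in L^\infty_tL^2_x$ on $Q$ forces $\mathcal N\to0$ as $h'\to0$. Hence $\mathcal N(\frac18Q)\le E^2$, and we apply the claim once more.

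To prove the claim, rescale $Q'$ to unit size and call it $Q$. On it, $\|w\|_{q,r}\le\eta:=E^{-3/(10r)}$. Let $\zeta$ be a product cutoff, equal to $1$ on $\frac12Q$ and supported in $\frac34Q$, with each horizontal derivative gaining a factor $C/R$. Set
\begin{align*}
J^2&=E+\|\zeta\nabla_yu\|^2_{\infty,2}+\|\zeta\nabla\nabla_yu\|_{2,2}^2,\\
K^2&=E+\|\zeta\nabla u\|^2_{\infty,2}+\|\zeta\nabla^2u\|_{2,2}^2 .
\end{align*}
By (\ref{SI}) and (\ref{BAS}),
\[
\|\zeta\nabla_yu\|_*\lx J,\qquad \|\zeta\nabla u\|_*\lx J^{2/r}K^{1-2/r},\qquad \|1_Qu\|_*\lx E^{1/2}.
\]
For each spatial derivative $\pp$ we have
\begin{multline*}
\frac12\frac d{dt}\int\zeta^2|\pp u|^2+\int\zeta^2|\nabla\pp u|^2=-\int\zeta^2(\pp u\cdot\nabla u)\cdot\pp u\\
+\frac12\int|\pp u|^2(\pp_t+\Delta+u\cdot\nabla)\zeta^2+\int\pp p\,\pp u\cdot\nabla\zeta^2 .
\end{multline*}

\vskip0.05in
\noindent{\it The cutoff terms.} After integration in time, the part with $(\pp_t+\Delta)\zeta^2$ is $\lx E$. The part with $w\,\pp_z\zeta^2$ is $\lx E^{1/2}\|\zeta\pp u\|_*$. The part with $v\cdot\nabla_y\zeta^2$ is at most
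\[
CR^{-1}\|u\|_{\infty,6}\|\nabla u\|_{2,2}\|\zeta\nabla u\|_{2,3}\lx E^{-8}K .
\]
In the horizontal part of the pressure term we move $\pp$ off $p$, and obtain $\lx R^{-1}\|p\|_{2,2}K\lx E^{-9}K$.

In the vertical part we move $\pp$ off $w$. It is then bounded by $C\eta$ times the $L^{q'}_tL^{r'}_x$ norm of $\zeta|\nabla^2p|+|\nabla p|$ on the support of $\zeta$. By interior elliptic estimates for $-\Delta p=\dv(u\cdot\nabla u)$, this norm is at most
\[
C\big(\|\zeta\Delta p\|_{q',r'}+\|1_Q\,u\cdot\nabla u\|_{q',r'}+\|1_Q\,p\|_{q',r'}\big)\lx E^{1/2}J .
\]
Here we used (\ref{HO}) and $|\Delta p|\le C|\nabla u||\nabla_yu|$, which follows from (\ref{EQ-3}). Altogether, the cutoff terms are $\lx E^{1/2}J+E^{-8}K$ for horizontal $\pp$, and $\lx E^{1/2}K$ for $\pp=\pp_z$.

\vskip0.05in
\noindent{\it Horizontal derivatives.} Consider the sum of $\pp_au_i\,\pp_iu_j\,\pp_au_j$ over $a\le2$ and $i,j\le3$. The terms with $i=3$ or $j=3$ contain the factor $\pp_aw$. The others add up to $-w_z(|\nabla_yv|^2-\det\nabla_yv)$. Moving the derivative off $w$, we bound the cubic term by
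\[
C\iint\zeta|w||\nabla u|\big(\zeta|\nabla\nabla_yu|+|\nabla_yu|\big)\lx\eta J^{1+2/r}K^{1-2/r}.
\]
Since $\eta^{r/(r-2)}\lx E^{-3/10}$, we reach
\begin{equation}
J\lx E^{1/2}+E^{-3/10}K. \label{JK}
\end{equation}

\vskip0.05in
\noindent{\it The vertical derivative.} We have
\[
(u_z\cdot\nabla u)\cdot u_z=(v_z\cdot\nabla_yu)\cdot u_z-(\nabla_y\cdot v)|u_z|^2 .
\]
After an integration by parts in $y$, the cubic term is $\lx J\,\|\zeta|u||u_z|\|_{2,2}$. Let $|z|\le3/4$. Compare $u(\cdot,z)$ with its values at heights within $E^{-3}$ of $z$. By (\ref{HYP}) and $\mathcal N(Q)\le E^3$,
\begin{equation}
\|u(\cdot,z,t)\|^2_{L^2(D_R)}\lx E. \label{SLICE}
\end{equation}
The trace theorem gives $\|u(\cdot,z,t)\|_{L^4(D_R)}\le CE^{3/2}$. Hence $\|u(\cdot,z,t)\|_{L^d(D_R)}\lx E^{1/2+2-4/d}$ for $2<d<4$. Now use $H^1(\R^2)\subset L^{2d/(d-2)}$ for $\zeta u_z$. Since $d$ can be taken arbitrarily close to $2$, we get $\|\zeta|u||u_z|\|_{2,2}\lx E^{1/2}J$. Therefore $K\lx E^{1/4}J$.

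Together with (\ref{JK}), this gives $J^2\lx E$ and $K^2\lx E^{3/2}$. Finally, (\ref{SLICE}) and the Ladyzhenskaya inequality on each plane give $\|\zeta u\|^4_{\infty,4}\lx EJ^2\lx E^2$. The claim is proved.
\end{proof}

Lemma \ref{L-3}, applied with $h=16$ at $(0,-1)$, contradicts (\ref{II}). So Case II is excluded, and from now on we are in Case I. In the reference variables,
\begin{equation}
e(0,-1;E,1)\ge E\,b(0,1)-1,\qquad e(0,-S^2;ES,S)\le E\,b(0,S), \label{MAX}
\end{equation}
for all $1\leq S\leq E^{n/2}$.

\subsection{$L^3$ and dissipation estimates}

We call $\alpha\in[0,3/10]$ \emph{admissible} if
\[
\|\av{|u|^2}_1\|_{L^2(Q)}^2\lx E^{2-\alpha}\qquad\text{on all boxes.}
\]
By (\ref{BAS}), $\alpha=0$ is admissible.

Let $1\le\ell\le E$ be dyadic. Poincar\'e's inequality and a telescoping sum give
\[
|u|\le C\sum_{\rho\le\ell}\rho\av{|\nabla u|}_\rho+\av{|u|}_\ell ,
\]
where $\rho$ is dyadic. The averages are self-adjoint. Hence, at each time,
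\begin{equation}
\int_{\CC}F|u|\le C\sum_{\rho\le\ell}\rho\,\|\av{F}_\rho\|_{L^2(2\CC)}\|\nabla u\|_{L^2(2\CC)}+\|\av{F}_\ell\|_{L^2(2\CC)}\|u\|_{L^2(2\CC)}. \label{PW}
\end{equation}
By (\ref{BAS}), $\|\av{F}_\rho\|_{2,2}\lx E$ uniformly in $\rho$. So the terms with $\rho<1/E$ are always negligible, and only $O(\log E)$ terms remain.

\begin{lemma} \label{L-4}
If $\alpha$ is admissible, then on all boxes
\[
\rho\,\|\av{F}_\rho\|_{2,2}\lx E^{1-\alpha/2}\quad(0<\rho\le1),\qquad\iint F^{3/2}\lx E^{(3-\alpha)/2}.
\]
\end{lemma}

\begin{proof}
For $\rho=1$ the first bound follows from (\ref{TR}), and for $\rho<1/E$ from (\ref{BAS}). For the other values, cover $Q$ by $C\rho^{-3}$ boxes of scale $\rho$ and horizontal radius $R$. By scaling, each contributes $\lx\rho E^{2-\alpha}$ to $\iint\av{F}_\rho^2$. Next, (\ref{PW}) with $\ell=1$ gives $\iint|u|^3\lx E^{(3-\alpha)/2}$. The second bound then follows from (\ref{TR}).
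\end{proof}

\begin{lemma} \label{L-5}
Let $\alpha$ be admissible, $k\ge1$ and $S=E^k$. In the reference variables, with $\Gamma=\Gamma_{\sqrt{-t}}(z)$,
\begin{gather}
\int_{-S^2}^{-1}\int_{|y|<ES}\Gamma|\nabla u|^2+\int_{-S^2}^{-1}\int_{|y|<2ES}|\Gamma_z||w|F\lx E^{1-\alpha/2}, \label{DIS}\\
\mathfrak m:=\int_{S^{-2}<|z|<S^2}G\,dz\lx E^{-\alpha/2}. \label{MASS}
\end{gather}
\end{lemma}

\begin{proof}
Denote the two integrals in (\ref{DIS}) by $\mathcal D$ and $\mathcal F$. We integrate (\ref{ENG}) over $[-S^2,-1]$ with $R=ES$. There are $O(\log E)$ dyadic time intervals $-t\sim h^2$, and we cover each by boxes of scale $h$. By (\ref{BAS}) and Lemma \ref{L-4}, the terms containing derivatives of $\chi_R$ are $\lx E^{1/2}$.

In $\mathcal F$, the regions $|z|\le S^{-2}$ and $|z|\ge S^2$ contribute $\lx1$, because $\Gamma_z$ vanishes at $z=0$ and has Gaussian decay. On the rest we use $\|F\|_{q',r'}\lx\|F\|_{3/2,3/2}\lx E^{1-\alpha/3}$. Thus
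\[
\mathcal F\lx1+\mathfrak m^{1/r}E^{1-\alpha/3}.
\]

The function $\Xi(|z|)-\Xi(|z|/S)$ is nonnegative, and it is at least $c/\log S$ for $S^{-2}<|z|<S^2$. Hence $\mathfrak m\lx b(0,1)-b(0,S)$. Since $\chi_{ES}\ge\chi_E$, (\ref{ENG}) and (\ref{MAX}) give
\[
\mathcal D+E\mathfrak m\lx E^{1/2}+\mathfrak m^{1/r}E^{1-\alpha/3}.
\]
As $r\to3$, this implies (\ref{MASS}), and then (\ref{DIS}).
\end{proof}

Consequently, with $\ee=E^{-\alpha/6}$, we have in the variables of any box
\begin{equation}
\|G^{1/r}\|_{L^2(Z)}\lx\ee|Z|^{1/6}\qquad\text{for intervals }Z\subset[-E,E]\text{ with }|Z|\ge1. \label{GW}
\end{equation}
Indeed, use H\"older's inequality and (\ref{MASS}), with $k$ large compared with the order of the box. The part of $Z$ omitted in (\ref{MASS}) is shorter than any prescribed negative power of $E$, so it is negligible.

\subsection{Virial estimates}

Fix a nonnegative $\vartheta\in C_c^\infty(-3,3)$ which has integral one and is positive on $[-2,2]$. Convolutions in this subsection are in $y$.

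\begin{lemma} \label{L-6}
Let $\alpha$ be admissible and $\ee=E^{-\alpha/6}$. Let $1\le\rho\le L\le E^{1/3}$ and $H=LE^{3/10}$. On a box, let $\mu(t)$, $t\in I$, be nonnegative measures supported in $\overline{D_{4R}}$, of mass at most $M$. Suppose that
\[
\pp_t\mu=\gamma\Delta_y\mu+\nabla_y\cdot a+\sigma,\qquad\gamma\in\{0,1\},\qquad\|a\|_{1,1}\le P,\qquad\|\sigma\|_{1,1}\le M,
\]
where $1\le M\le E^2$ and $P\le E^2$. Put $N=\rho^{-1}\|1_{D_\rho}*\mu\|_{2,2}$. Then
\begin{multline}
\frac1\rho\int_I\!\int\vartheta\,|u|^2\,(1_{D_{2\rho}}*\mu)\lx\Big(\frac EL+\ee L^{7/3}\Big)M\\
+\ee\big(H^{2/3}+L^{4/3}\big)P+\ee E^{1/2}H^{2/3}\rho^{-5/3}N. \label{VIR}
\end{multline}
\end{lemma}

\begin{proof}
{\it The test function.} Let $\kappa(y)=(\rho^2+|y|^2)^{1/2}\chi_L(y)$. Then
\[
\nabla^2\kappa\ge\big(c\rho^{-1}1_{D_{2\rho}}-CL^{-1}\big)\,\mathrm{Id},\qquad|\nabla^j\kappa|\le C(\rho+|y|)^{1-j}1_{D_{2L}} .
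\]
Let $\tau=E^{-4}$, and let $\phi$ be the mollification in time, at scale $\tau$, of $1_{(-1+2\tau,-2\tau)}(t)\,\kappa*\mu$. The equation for $\mu$ gives $\|\nabla^2(\phi-\kappa*\mu)\|_{1,\infty}\le C\tau(M+P)$.

By (\ref{GW}), the contribution of $w^2$ to the left side of (\ref{VIR}) is
\[
\lx\rho^{-1}\ee E^{1/2}\|1_{D_{2\rho}}*\mu\|_{\infty,6}\le CE^{1/2}M\le CEM/L .
\]
Hence the left side of (\ref{VIR}) is
\begin{equation}
\lx\frac{EM}L+\Big|\iint\vartheta\,\nabla^2\phi:v\otimes v\Big|. \label{LOW}
\end{equation}

For $j=0,\dots,4$, the $L^{3/2}$ norms of $\nabla^j\kappa$ are at most $CL^{7/3}$, $CL^{4/3}$, $CL^{1/3}$, $C$ and $C$. Passing from $L^1_t$ to $L^{q'}_t$ through the mollification costs $\tau^{-1/q}\lx1$. So, in the norm of $L^{q'}_tL^{r'}_y$,
\begin{equation}
\begin{gathered}
\|\pp_t\Delta_y\phi\|+\|\Delta_y^2\phi\|+\|\Delta_y\phi\|\lx P+L^{1/3}M,\\
\|\pp_t\phi\|+\|\phi\|\lx L^{4/3}P+L^{7/3}M.
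\end{gathered} \label{PH-1}
\end{equation}
Young's inequality also gives
\begin{equation}
\begin{gathered}
\|\nabla^2\phi\|_{2,2}\lx M,\qquad\|\nabla\phi\|_{2,6}+\|\nabla^2\phi\|_{2,6}\le CL^{1/3}M,\\
\|\nabla^3\phi\|_{2,6}\le C\rho^{-5/3}N.
\end{gathered} \label{PH-2}
\end{equation}
For the last bound we used $|\nabla^3\kappa|\le C\rho^{-2}1_{D_\rho}*(\rho+|y|)^{-2}$ and $\|(\rho+|y|)^{-2}\|_{3/2}\le C\rho^{-2/3}$.

\vskip0.05in
\noindent{\it A regular layer.} The interval $[0,64H]$ contains at least $E^{3/10}$ disjoint intervals of length $32L$. By (\ref{HYP}), the integral of $G$ over $[0,64H]$ is at most $1$. Hence one of these intervals, with center $z_*$, has $\int G\le E^{-3/10}$. Apply Lemma \ref{L-3} to the box of scale $16L$ with vertex at $y=0$, $z=z_*$, $t=0$, and with ratio of radius to scale equal to $RE^{10}$. After scaling back,
\[
\int_{|z-z_*|<L}\int_{D_{6R}}|u|^4\lx E^2/L\qquad\text{for }t\in I.
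\]
Put $\vartheta_*(z)=\frac3L\vartheta\big(\frac{3(z-z_*)}L\big)$. By (\ref{PH-2}),
\begin{equation}
\Big|\iint\vartheta_*\nabla^2\phi:v\otimes v\Big|\lx\frac{EM}L. \label{REG}
\end{equation}

\vskip0.05in
\noindent{\it Comparison of the two layers.} Let $\Theta(z)=\int_{-\infty}^z(\vartheta-\vartheta_*)$. Then $|\Theta|\le1$, and $\Theta$ is supported in an interval of length $CH$. With $\psi=\Theta\phi$, identity (\ref{PF}) reads
\begin{align*}
\iint(\vartheta-\vartheta_*)\nabla^2\phi:v\otimes v={}&\iint w\big[\Theta(\pp_t\Delta_y\phi+\Delta_y^2\phi)+\Theta''(\pp_t\phi+2\Delta_y\phi)+\Theta''''\phi\big]\\
&+\iint w\big[\Theta\,v\cdot\nabla\Delta_y\phi+\Theta'w\,\Delta_y\phi-\Theta''v\cdot\nabla\phi\big].
\end{align*}
By (\ref{GW}), $\int|\Theta|G^{1/r}\lx\ee H^{2/3}$, and $\int|\Theta^{(j)}|G^{1/r}\lx\ee$ for $1\le j\le4$. So, by (\ref{PH-1}), the first integral on the right is
\[
\lx\ee H^{2/3}(P+L^{1/3}M)+\ee(L^{4/3}P+L^{7/3}M).
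\]
Next, the energy in $D_{6R}\times Z$ is $\lx E|Z|$. Hence (\ref{GW}) and H\"older's inequality give, for $g=g(y,t)$ supported in $\overline{D_{6R}}$,
\[
\int_I\int_{\R^2\times Z}|w||u||g|\lx\ee E^{1/2}|Z|^{2/3}\|g\|_{2,6}.
\]
By (\ref{PH-2}), the second integral is therefore
\[
\lx\ee E^{1/2}\big(H^{2/3}\rho^{-5/3}N+L^{1/3}M\big).
\]
Finally, $H^{2/3}L^{1/3}$ and $E^{1/2}L^{1/3}$ are both at most $E/L$. Together with (\ref{LOW}) and (\ref{REG}), this proves (\ref{VIR}).
\end{proof}

We apply Lemma \ref{L-6} twice. First we take for $\mu$ the energy density.

\begin{lemma} \label{L-7}
The exponent $\alpha=3/10$ is admissible. Moreover, on all boxes,
\begin{equation}
\rho\,\|\av{F}_\rho\|_{2,2}\lx E^{0.85}\max\{1,\rho\}^{1/2},\qquad0<\rho\le E^{0.18}. \label{SPR}
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha$ be admissible. Set $l=\frac9{50}+\frac25\alpha\le\frac3{10}$ and $L=E^l$, and take $\mu=\chi_{2R}\int\vartheta|u|^2dz$. By the local energy equality, $\mu$ satisfies the equation in Lemma \ref{L-6} with $\gamma=1$ and
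\begin{align*}
a&=-\int\vartheta\big[\chi_{2R}(|u|^2+2p)v+2|u|^2\nabla\chi_{2R}\big]dz,\\
\sigma&=\int\big[|u|^2\Delta(\vartheta\chi_{2R})-2\vartheta\chi_{2R}|\nabla u|^2+(|u|^2+2p)\,u\cdot\nabla(\vartheta\chi_{2R})\big]dz .
\end{align*}
By (\ref{BAS}), Lemma \ref{L-4} and $R\ge E$, we may take $M\lx E$ and $P\lx E^{(3-\alpha)/2}$.

Since $1_{D_\rho}*1_{D_\rho}\le\pi\rho^21_{D_{2\rho}}$, the left side of (\ref{VIR}) is at least $cN^2/\rho$. Also $L^{7/3}\le E/L$ and $L^{4/3}\le H^{2/3}$. Young's inequality then yields
\[
N^2/\rho\lx E^{2-l}+\ee H^{2/3}E^{(3-\alpha)/2}+\ee^2EH^{4/3}.
\]
The last two terms are powers of $E$, with exponents
\[
\tfrac{17}{10}-\tfrac23\alpha+\tfrac23l=2-l,\qquad\tfrac75-\tfrac13\alpha+\tfrac43l=2-l-\tfrac35\big(\tfrac3{10}-\alpha\big)\le2-l .
\]
On $Q$ we have $\av{|u|^2}_\rho\le C\rho^{-2}1_{D_\rho}*\mu$. Hence
\[
\rho\,\|\av{|u|^2}_\rho\|_{2,2}^2\lx E^{2-l},\qquad1\le\rho\le E^l .
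\]
In particular, $l$ is admissible. Starting from $0$, the iterates of $\alpha\mapsto\frac9{50}+\frac25\alpha$ converge to $\frac3{10}$. By the definition of $\lx$, the limit is admissible too. Now (\ref{SPR}) follows from the last display and (\ref{TR}) for $\rho\ge1$, and from Lemma \ref{L-4} for $\rho\le1$.
\end{proof}

Next we take $\alpha=3/10$, so that $\ee=E^{-0.05}$, and we let $\mu$ be the Dirac mass at the origin. Then $\gamma=0$, $M=1$, $P=0$ and $N=\sqrt\pi$. Choose $L=E^{0.315}$ and $\rho=E^{0.314}$. Then $E/L=\ee L^{7/3}=E^{0.685}$, and the last term in (\ref{VIR}) is at most $CE^{0.34}$. Hence, on all boxes,
\begin{equation}
\int_I\int_{|z|<1}\int_{|y|<2E^{0.314}}|u|^2\lx E^{0.999}. \label{SMALL}
\end{equation}

\subsection{Conclusion of the proof}

We return to the reference variables, and consider $e(t)=e(0,t;E,\sqrt{-t})$. By (\ref{MAX}), $e(-1)\ge E-1$. We show that this is impossible.

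Let $h_1=E^{0.686}$, so that $E/h_1=E^{0.314}$. Apply (\ref{SMALL}) to the boxes of scale $h_1$ over the time interval $(-2h_1^2,-h_1^2]$ that lie in $|z|\le h_1\log E$. The rest of the Gaussian is negligible by (\ref{BAS}). We find a time $t_1$ in this interval with $e(t_1)\lx E^{0.999}$.

Now integrate (\ref{ENG}) from $t_1$ to $-1$ with $R=E$. The term with $\Gamma_z$ is $\lx E^{0.85}$, by (\ref{DIS}) with $k=2$. The term with $\Delta_y\chi_E$ is $\lx E(h_1/E)^2\le E^{1/2}$.

It remains to estimate the horizontal flux. Consider a dyadic time interval $-t\sim h^2$, with $1\le h\le2h_1$, and rescale it to $h=1$. Then $|\nabla\chi_E|\le CE^{-0.314}$. The region $|z|\ge(\log E)^{2/3}$ is negligible by (\ref{BAS}). In the remaining region, at each fixed time, $\Gamma$ changes by a factor $\lx1$ over vertical distances of order one.

On each unit slab of that region we multiply (\ref{PW}) by the value of $\Gamma$ at the center, with $\ell$ dyadic and comparable to $E^{0.075}$. We integrate in time and use $\Gamma^2\le C\Gamma$. By (\ref{SPR}), (\ref{DIS}) and (\ref{BAS}),
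\[
\iint\Gamma F|u|\lx E^{0.85}\ell^{1/2}E^{0.425}+E^{0.85}\ell^{-1/2}E^{1/2}\lx E^{1.3125}.
\]
So the horizontal flux, summed over all the slabs and dyadic intervals, is $\lx E^{1.3125-0.314}=E^{0.9985}$. Altogether,
\[
E-1\le e(-1)\lx E^{0.999},
\]
which is false for large $n$. Thus Case I is excluded as well, and Theorem \ref{T-MAIN} is proved. \qed

\begin{remark} \label{R-1}
The order of integration in (\ref{CON}) is essential at two points of the proof. The integral of $G$ is additive over disjoint sets of heights. This allows us to build $G$ into the barrier $b$, which leads to (\ref{MASS}). It also provides, in Lemma \ref{L-6}, a layer where $w$ is small during the whole time interval. Neither step is available if one only knows that $w\in L^q(0,T;L^r(\R^3))$ with $q>r$.
\end{remark}

\end{document}
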